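\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbf{C}}

\begin{document}
\title{Spinors and torsion points of Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A holomorphic spinor on a Riemann surface, with values in a symplectic representation, determines a Higgs field through the moment map. Gaiotto \cite{Ga} proposed this as a source of Lagrangians in the moduli space of Higgs bundles, and the general theory is developed in \cite{GR},\cite{Br}. For $SL(2,\C)$ the spinor is a section $\psi$ of $S^mV\otimes K^{1/2}$, where $V$ has rank $2$ and $m=2k-1$. A smooth fibre of the integrable system is a Prym variety, and one would like to know which of its points $U$ correspond to Higgs fields of the form $\Phi=\mu(\psi)$. For $m=1$ the moment map is nilpotent, so the question begins at $m=3$.

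Hitchin's answer in \cite{H} has two parts, Propositions 2 and 3 of the arXiv version, to which we refer throughout. The first says that for $m=3$ the line bundle $U^3$ must be trivial. The second is a converse for all odd $m$. It says that if $U$ has order $m$, then a canonical section $ux^k$ on the spectral curve extends uniquely to a holomorphic spinor with $\mu(\psi)=\Phi$. The proofs use tangencies of curves in a ruled surface, followed by successive extensions through a filtration of $S^mV$ and a case analysis to identify the moment map.

Here we evaluate the spinor on the two eigenvectors of $\Phi$. The condition $\mu(\psi)=\Phi$ becomes three quadratic equations, and both directions for $m=3$ follow in a few lines, with no cohomology (Theorem \ref{cubic}). The same formula produces the canonical spinor for every odd $m$, but for $m\ge5$ it has poles.

We therefore do not prove the converse as stated for $m\ge5$: {\it it is false}. For $m=5$ it fails on every curve and at every point of order $5$ (Proposition \ref{five}). For each odd $m\ge5$ there are points of order $m$, in the generic fibre for an explicit curve of genus $3$, at which $S^mV\otimes K^{1/2}$ has no non-zero sections at all (Theorem \ref{none}). These counterexamples occupy Section \ref{higher} and are not needed for the results before it.

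The algebra behind our proof is classical. The moment map of a binary cubic is its Hessian (see \cite{SS}), and a generic cubic is a combination of the cubes of the two linear factors of its Hessian. The resulting link with $3$-torsion in class groups of quadratic rings goes back to Eisenstein, and has modern treatments by Hoffman and Morales \cite{HM} and Bhargava \cite{Bh}. Formula (\ref{spinor}) below adapts to the spectral curve the construction, familiar from that theory, of a cubic form as the trace of a cube.

\section{The setting}
\subsection{Eigenvectors}
Let $\Sigma$ be a compact Riemann surface of genus at least $2$, with a square root $K^{1/2}$ of its canonical bundle. Let $V$ be a rank $2$ bundle with symplectic form $\langle\ ,\ \rangle$, and $\Phi$ a trace-free Higgs field such that $q=-\det\Phi$ has simple zeros. The spectral curve $\pi:S\rightarrow\Sigma$ is the smooth connected double cover $x^2=q$. Its involution $\sigma$ sends $x$ to $-x$ and fixes the divisor $D$ of $x$. At a point of $D$ we may use $x$ as a coordinate on $S$ and $x^2$ as a coordinate on $\Sigma$. We omit $\pi^*$ from the notation for bundles.

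The kernel of $\Phi-x$ is a line subbundle $L^*\subset V$ on $S$. Write its inclusion as a section $e$ of $V\otimes L$, and put $f=\sigma^*e$. Since the zeros of $q$ are simple, $\Phi$ is nowhere zero, and so it has a cyclic vector near each point. In suitable local frames, then,
\begin{equation}
\Phi=\begin{pmatrix}0&q\\1&0\end{pmatrix},\qquad e=(x,1),\qquad f=(-x,1).
\label{local}
\end{equation}
Thus $\langle e,f\rangle$ has divisor $D$, and we identify $L\,\sigma^*L$ with $K$ by setting
$$\langle e,f\rangle=x.$$
Both sides change sign under $\sigma$, so the identification is equivariant.

The bundle $U=LK^{-1/2}$ satisfies $\sigma^*U=U^{-1}$ and has degree zero. The map $(V,\Phi)\mapsto U$ is the standard identification of the fibre over $q$ with the Prym variety \cite{NH},\cite{BNR}. If $u$ is a trivialization of $U^m$, then $u\,\sigma^*u$ is a non-zero constant. We call $u$ {\it normalized} if this constant is $1$, which determines $u$ up to sign.

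\subsection{The moment map}
Let $m=2k-1\ge3$. Using the symplectic form, regard a section $\psi$ of $S^mV\otimes K^{1/2}$ as a symmetric $m$-linear form on $V$. Its {\it components}
$$a_i=\psi(e^{m-i}f^i),\qquad 0\le i\le m,$$
are sections of $U^{m-2i}K^k$ on $S$, and $\sigma^*a_i=a_{m-i}$. They determine $\psi$, since $e,f$ form a basis outside $D$. To say that $\psi$ extends a section of $L^mK^{1/2}$, in the terminology of \cite{H}, is to say that this section is $a_0$.

Up to a constant, $\mu(\psi)$ is the symmetric bilinear form obtained by contracting $m-1$ pairs of indices in $\psi\otimes\psi$. The constant can be absorbed by rescaling $\psi$, and we choose it so that
$$x^{m-1}\mu(\psi)(v,v')=(-1)^k\sum_{i=0}^{m-1}c_i\,\psi(v\,e^{m-1-i}f^i)\,\psi(v'e^if^{m-1-i}),$$
where $c_i=(-1)^i\binom{m-1}{i}$. The Higgs field corresponds to the form $\langle\Phi v,v'\rangle$, whose values on $(e,e)$, $(f,f)$, $(e,f)$ are $0$, $0$, $x^2$. Hence $\mu(\psi)=\Phi$ is equivalent to
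\begin{equation}
\sum c_ia_ia_{m-1-i}=0,\quad \sum c_ia_{i+1}a_{m-i}=0,\quad \sum c_ia_ia_{m-i}=(-1)^kx^{2k}.
\label{mom}
\end{equation}

\section{Spinors and torsion points}
\subsection{The case $m=3$}
\begin{prp}\label{nec}
If $\psi\in H^0(\Sigma,S^3V\otimes K^{1/2})$ and $\mu(\psi)=\Phi$, then $U^3$ is trivial. More precisely, $a_1=a_2=0$ and $a_0=ux^2$ for a normalized trivialization $u$ of $U^3$.
\end{prp}
\begin{prf}
Equations (\ref{mom}) read
$$a_0a_2=a_1^2,\qquad a_1a_3=a_2^2,\qquad a_0a_3-a_1a_2=x^4.$$
Multiplying the third by $a_1$ and using the first two gives $a_1x^4=0$. So $a_1=0$ and $a_2=\sigma^*a_1=0$, which leaves
$$a_0\,\sigma^*a_0=x^4.$$
Thus $a_0$ vanishes only on $D$. Each point of $D$ is fixed by $\sigma$, so $a_0$ and $\sigma^*a_0$ vanish there to the same order, which must be $2$. Therefore $u=a_0/x^2$ is a nowhere vanishing holomorphic section of $U^3$, and $u\,\sigma^*u=1$.
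\end{prf}

\subsection{The converse}
Now let $m\ge3$ be any odd number and $u$ a normalized trivialization of $U^m$. Writing symmetric forms as polynomials in $v\in V$, define meromorphic sections of $S^mV\otimes K^{1/2}$ on $S$ by
\begin{equation}
\theta(v)=\frac{u\,\langle v,f\rangle^m}{x^{k-1}},\qquad \psi_u=\theta+\sigma^*\theta.
\label{spinor}
\end{equation}
Since $\psi_u$ is invariant, it descends to $\Sigma$, where it is holomorphic away from the zeros of $q$.

\begin{prp}\label{suff}
The spinor $\psi_u$ has $a_0=ux^k$ and $\mu(\psi_u)=\Phi$. At each zero of $q$ its pole has order exactly $\lfloor (k-1)/2\rfloor$. In particular it is holomorphic if and only if $m=3$.
\end{prp}
\begin{prf}
Since $\langle e,f\rangle=x$ and $\langle f,f\rangle=0$, the only non-zero components of $\psi_u$ are $a_0=ux^k$ and $a_m=\sigma^*a_0$. Their product is $(-1)^kx^{2k}$, so (\ref{mom}) holds.

In the frame (\ref{local}) we have $\theta(v)=h(x)x^{1-k}(v_1+xv_2)^m$ with $h$ holomorphic and $h(0)\ne0$. The coefficients of $\psi_u$ are therefore non-zero multiples of the even parts of
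$$h(x)\,x^{j+1-k},\qquad 0\le j\le m.$$
In the coordinate $x^2$ these have poles of order at most $\lfloor (k-1)/2\rfloor$. Equality holds for whichever of $j=0,1$ makes $j+1-k$ even.
\end{prf}

A spinor is determined by its components, so the two propositions give the complete answer for cubics.

\begin{thm}\label{cubic}
A Higgs bundle with smooth spectral curve has the form $(V,\mu(\psi))$ with $\psi\in H^0(\Sigma,S^3V\otimes K^{1/2})$ if and only if $U^3$ is trivial. In that case there are exactly two such spinors, namely $\pm\psi_u$.
\end{thm}

\begin{rmk}
The theorem includes the case where $U$ itself is trivial. This is the canonical section of the integrable system, which is treated in \cite{H} as a separate Lagrangian.
\end{rmk}

\section{Higher symmetric powers}\label{higher}
\subsection{The case $m=5$}
One might hope to replace $\psi_u$ by a holomorphic spinor with the same $a_0$ and the same moment map. For quintics this is never possible.

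\begin{prp}\label{five}
Let $U$ have order $5$ and let $u$ trivialize $U^5$. There is no $\psi\in H^0(\Sigma,S^5V\otimes K^{1/2})$ such that $a_0=ux^3$ and $\mu(\psi)$ is a constant multiple of $\Phi$.
\end{prp}
\begin{prf}
After rescaling we may take $u$ to be normalized. If $\mu(\psi)=c\,\Phi$ then, as in (\ref{mom}),
$$a_0a_4-4a_1a_3+3a_2^2=0,\qquad a_0a_5-3a_1a_4+2a_2a_3=-cx^6.$$
Near a point of $D$ use a frame of $L$, its pull-back as a frame of $\sigma^*L$, and a frame of $K^{1/2}$ from $\Sigma$. The components become functions with $a_{5-i}(x)=a_i(-x)$, and $a_0,a_5$ vanish to order $3$.

Let $n$ be the smaller of the orders of $a_1$ and $a_2$, and suppose that $n<3$. Write $a_i=b_ix^n+\cdots$ for $i=1,2$. The coefficients of $x^{2n}$ in the two equations give
$$3b_2^2=4b_1b_2,\qquad 2b_2^2=3b_1^2.$$
These force $b_1=b_2=0$, contradicting the choice of $n$.

It follows that $a_1/x^3$ and $a_2/x^3$ are holomorphic sections of $U^3$ and $U$. Both bundles are non-trivial of degree zero, so $a_1=a_2=0$. Then $\psi=\psi_u$, which has poles by Proposition \ref{suff}.
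\end{prf}

\begin{rmk}
The gap in the proof of \cite[Proposition 3]{H} is at the last extension step. There a section of a rank $k$ quotient of $S^mV\otimes K^{1/2}$ is lifted to the whole bundle, on the grounds that it vanishes on $D$ and the extension class is supported on $D$. However, the splitting given by the eigenspaces has poles of higher order along $D$, and a simple zero need not remove the obstruction. The lift which this splitting provides is $\theta$, with a pole of order $k-1$. Adding $\sigma^*\theta$ cancels the pole only when $k=2$.
\end{rmk}

\subsection{Torsion points near the trivial bundle}
We now drop the condition on $a_0$ and look for torsion points with no spinors whatever. The method is a standard one, gluing local models as the spectral curve degenerates to two copies of $\Sigma$.

\begin{lemma}\label{glue}
Let $\alpha\in H^0(\Sigma,K)$ have simple zeros $p_j$. Suppose that $\gamma\in H^0(\Sigma,K^{m/2})$ has divisor $\sum r_jp_j$, where $0<r_j<m$ for all $j$ and some $r_j$ is prime to $m$. Then there is a holomorphic family of Higgs bundles $(V_s,\Phi_s)$, for small $s\in\C$, such that $V_0$ is trivial and, for $s\ne0$, the spectral curve is smooth and $U$ has order $m$.
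\end{lemma}
\begin{prf}
Choose $q_1\in H^0(\Sigma,K^2)$ non-zero at every $p_j$, and put $q=\alpha^2-s^mq_1$. Near $p_j$ trivialize $K^{1/2}$ by a fourth root of $q_1$. Then $\alpha$ becomes a local coordinate $t$, and $q=t^2-s^m$. Fix disjoint coordinate discs $\Delta_j$ about the $p_j$, and let $\Sigma'$ be the complement of smaller closed discs. For small $s$, $q$ has a nowhere vanishing square root $\xi$ on $\Sigma'$, holomorphic in $s$ and equal to $\alpha$ at $s=0$. For small $s\ne0$ the zeros of $q$ are therefore simple.

\medskip
\noindent 1. Over $\Sigma'$ take the trivial bundle with symplectic basis $\epsilon_+,\epsilon_-$, and set $\Phi_s\epsilon_\pm=\pm\xi\epsilon_\pm$. Over $\Delta_j$ take the trivial bundle with
$$\Phi_s=\begin{pmatrix}t&-s^r\\ s^{m-r}&-t\end{pmatrix},\qquad r=r_j.$$
On the annulus $\Sigma'\cap\Delta_j$ put $w=t+\xi$, so that $w(t-\xi)=s^m$. At $s=0$ we have $w=2t$. Hence for small $s$ the function $w^r/\gamma$ is nowhere zero with winding number zero, and it has an $m$th root $\lambda$ holomorphic in $(t,s)$. Glue the two bundles by
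$$\epsilon_+=\frac{\lambda}{w}\,(w,\,s^{m-r}),\qquad \epsilon_-=\frac{1}{2\xi\lambda}\,(s^r,\,w).$$
These are eigenvectors of the matrix with eigenvalues $\pm\xi$, and their determinant is $(w^2-s^m)/2\xi w=1$. So we have a family of $SL(2,\C)$-Higgs bundles with $-\det\Phi_s=q$.

At $s=0$ the gluing matrix is ${\rm diag}(\lambda,\lambda^{-1})$, because $0<r<m$. Moreover $\lambda^m=(2t)^r/\gamma$, so $\lambda$ extends over $\Delta_j$ without zeros. Thus $V_0$ is trivial.

\medskip
\noindent 2. Let $s\ne0$. Over $\Sigma'$ the spectral curve has two sheets $x=\pm\xi$, on which $L^*$ is spanned by $\epsilon_\pm$. Over $\Delta_j$ it is spanned by $\eta=(t+x,\,s^{m-r})$, and $t+x$ has no zeros since $(t+x)(t-x)=s^m$. On these pieces we have the nowhere vanishing sections
$$\gamma\,\epsilon_+^m,\qquad (2\xi)^m\gamma^{-1}\epsilon_-^m,\qquad (t+x)^{r-m}\eta^m$$
of $L^{-m}K^{m/2}=U^{-m}$. On the overlaps,
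$$\begin{array}{lll}
t+x=w,&\eta=(w/\lambda)\,\epsilon_+&\quad\mbox{where }x=\xi,\\[3pt]
t+x=s^m/w,\quad&\eta=(2\xi\lambda s^{m-r}/w)\,\epsilon_-&\quad\mbox{where }x=-\xi.
\end{array}$$
Substituting these and $\lambda^m=w^r/\gamma$ shows that the sections agree. So they trivialize $U^{-m}$.

If $U$ has order $\ell$, this trivialization is the $(m/\ell)$th power of a trivialization of $U^{-\ell}$. Restricting to the sheet $x=\xi$, we find that $\gamma$ is the $(m/\ell)$th power of a section of $K^{\ell/2}$ on $\Sigma'$. Then $m/\ell$ divides every winding number $r_j$, and so $\ell=m$.
\end{prf}

\subsection{Genus 3}
It remains to find $\alpha$ and $\gamma$ for a spin structure with no sections. A single curve serves for all $m$.

\begin{thm}\label{none}
Let $\Sigma$ be the curve $y^2=(z^4+1)^2-z^2$, with any spin structure, and let $m\ge5$ be odd. For generic $q\in H^0(\Sigma,K^2)$ the Prym variety contains a point of order $m$ for which $H^0(\Sigma,S^mV\otimes K^{1/2})=0$.
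\end{thm}
\begin{prf}
Tensoring both $V$ and $K^{1/2}$ by a line bundle of order $2$ changes neither $U$ nor $S^mV\otimes K^{1/2}$. So it is enough to treat one spin structure.

The quartics $z^4\pm z+1$ are coprime and each has discriminant $229$, so $\Sigma$ has genus $3$. Let $p_1,p_2$ be the points $(z,y)=(0,1),(0,-1)$, and let $p_3,p_4$ be the points at infinity where $y/z^4=1,-1$ respectively. The form $dz/y$ has divisor $2p_3+2p_4$, and $\alpha=z\,dz/y$ has divisor $p_1+p_2+p_3+p_4$. From
$$(z^4+1+y)(z^4+1-y)=z^2$$
we see that $z^4+1+y$ has divisor $2p_2-4p_3+2p_4$. Hence $(z^4+1+y)\,dz/y$ has divisor $2E$, where
$$E=p_2-p_3+2p_4.$$
Take $K^{1/2}={\mathcal O}(E)$, and let $\nu$ be a meromorphic section with divisor $E$.

No non-zero holomorphic form $(A+Bz+Cz^2)\,dz/y$ vanishes on $p_2+2p_4$. By Riemann-Roch, the only functions with poles bounded by $p_2+2p_4$ are therefore the constants. A section of $K^{1/2}$ is such a function vanishing at $p_3$, so $H^0(\Sigma,K^{1/2})=0$.

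The section $\gamma=\alpha^{k-1}\nu$ of $K^{m/2}$ has multiplicities
$$(r_1,r_2,r_3,r_4)=(k-1,\ k,\ k-2,\ k+1).$$
Since $k\ge3$ these lie strictly between $0$ and $m=2k-1$, and $k$ is prime to $m$. So Lemma \ref{glue} applies. The bundle $S^mV_0\otimes K^{1/2}$ is a sum of copies of $K^{1/2}$ and has no non-zero sections. By semicontinuity the same is true of $S^mV_s\otimes K^{1/2}$ for small $s\ne0$, where $U$ has order $m$.

Finally, the pairs $(q,U)$ with $U$ of order $m$ form a finite \'etale cover of the space of quadratic differentials with simple zeros. The vanishing of $H^0(\Sigma,S^mV\otimes K^{1/2})$ defines a Zariski open subset of this cover, which we have shown to be non-empty. Its image in $H^0(\Sigma,K^2)$ is then Zariski open and non-empty.
\end{prf}

\begin{rmk}
For $m=3$ the hypotheses of Lemma \ref{glue} make $\gamma/\alpha$ a non-zero holomorphic section of $K^{1/2}$. So the construction gives no counterexample for cubics, in agreement with Theorem \ref{cubic}.
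\end{rmk}

\end{document}
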